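\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}

\begin{document}
\title[A short proof of the direct Yeadon type factorization]
{A short proof of the direct Yeadon type factorization
of $S^1$-contractive isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M,\N$ be semifinite von Neumann algebras, let $1\leq p<\infty$ and let
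$T\colon L^p(\M)\to L^p(\N)$ be an isometry. Le Merdy and Zadeh proved that
$T$ has a Yeadon type factorization with a multiplicative Jordan homomorphism
if and only if $T$ is $S^1$-contractive and, when $p\neq2$, if and only if
$T$ is completely contractive. We give short proofs of both theorems, in full
generality. We test $T$ on one $2\times2$ matrix for the first and on two
columns of length $2$ for the second. No operator space theory is used, nor
the decomposition of a Jordan homomorphism into a multiplicative and an
anti-multiplicative part.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $\M$ and $\N$ are semifinite von Neumann algebras and
$1\leq p<\infty$. Yeadon \cite{Y} showed that if $p\neq2$, every linear
isometry $T\colon L^p(\M)\to L^p(\N)$ can be written as
\begin{equation}\label{Yeadon}
T(x)=wBJ(x),\qquad x\in\M\cap L^p(\M),
\end{equation}
where $w$ is a partial isometry, $J\colon\M\to\N$ is a Jordan homomorphism
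and $B$ is a positive operator commuting with $J(\M)$. Le Merdy and Zadeh
\cite{LMZ1} and Hong, Ray and Wang \cite{HRW} obtained the same factorization,
for every $p$, for the bounded maps which preserve disjointness. The
factorization is called direct when $J$ is multiplicative. The transposition
of matrices shows that this may fail for isometries.

For $p\neq 2$, Junge, Ruan and Sherman \cite[Proposition 3.2]{JRS} proved that
the isometries with a direct factorization are the complete isometries. Their
argument applies Yeadon's theorem a second time, to $I_{S^p_2}\otimes T$, so it
requires this map to be isometric. In \cite{LMZ2}, Le Merdy and Zadeh
introduced the spaces $L^p(\M;S^1)$ and found criteria which involve
contractivity only. Their main theorem \cite[Theorem 5.4]{LMZ2} says that for
any $1\leq p<\infty$, an isometry has a direct factorization if and only if it
is $S^1$-contractive. Its companion \cite[Theorem 5.6]{LMZ2} says that for
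$p\neq2$, this is also equivalent to complete contractivity.

The proof in \cite{LMZ2} splits $J$ by St{\o}rmer's theorem \cite{S}, reduces to
$\M=M_2$ through the type decomposition, and computes the norms of the
transposition by interpolating Haagerup tensor products. It also needs formulas
for $S^1$-valued norms on tensor products and direct sums, a comparison with
Pisier's vector valued spaces, and the $S^1$-boundedness of completely positive
maps, which is proved by means of the decomposable and $\delta$ norms. A shorter
route is given in \cite[Remark 5.11]{LMZ2} for $p=2$ and hyperfinite algebras;
it goes through the theory of completely regular maps.

The purpose of this note is to prove both theorems without any of these tools
(see Theorems \ref{main} and \ref{cc}). Apart from basic facts on $L^p$-spaces,
we only quote the existence of the factorization (\ref{Yeadon}), which is also
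the starting point of \cite{LMZ2}. We first observe that $J$ is multiplicative
as soon as $J(v^*v)J(v)=0$ for the partial isometries $v$ with $v^2=0$ and
support of finite trace (see Lemma \ref{mult}). Given such a $v$, we apply an
$S^1$-contractive isometry to
$$
\begin{pmatrix} v^*v& v^*\\ v& vv^*\end{pmatrix}.
$$
After multiplication by suitable weights, H\"older's inequality shows that the
image is an element of $L^1$ whose norm does not exceed its trace. This element
is therefore positive, and the required relation can be read from its entries.
For complete contractions, we use instead the columns $(v^*v,v)$ and
$(v^*v,v^*)$. The opposite implication follows by replacing $B$ with $B^{1/2}$
in (\ref{Yeadon}) (see Proposition \ref{easy}).

Several ingredients have antecedents. The above matrix is the usual witness that
transposition is not $2$-positive, and its scalar version appears in
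\cite[Lemma 5.3]{LMZ2}. Our positivity argument may be seen as the equality case
of the trace estimate in \cite[Remark 3.5]{LMZ2}. That $2$-positivity forces a
Jordan homomorphism to be multiplicative is due to Choi \cite{C}, and this is
applied to $2$-positive isometries in \cite[Section 3]{A}. Lemma \ref{mult} is a
Peirce decomposition argument in the manner of Jacobson and Rickart \cite{JR}.
Testing on columns and changing the exponent are both ideas used in \cite{JRS}.
Finally, Lemma \ref{sep} comes from \cite[Section 4]{LMZ1} and the last
computation in Section \ref{sec4} comes from \cite[Proposition 4.4]{LMZ2}; we
include their proofs.

\section{Noncommutative $L^p$-spaces and Jordan homomorphisms}\label{sec2}

We refer to \cite{PX} for noncommutative $L^p$-spaces. The letter $\tau$ stands
for the given normal semifinite faithful traces on $\M$ and $\N$, and for their
tensor products with the usual trace of $M_n$ or $B(\ell^2)$. We write $p'$ for
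the conjugate exponent of $p$. A map $T\colon L^p(\M)\to L^p(\N)$ is completely
contractive if $[x_{ij}]\mapsto[T(x_{ij})]$ is a contraction from $L^p(M_n(\M))$
into $L^p(M_n(\N))$ for all $n$.

Let $\E$ be the upward directed set of projections of $\M$ with finite trace.
Its linear span is $w^*$-dense in $\M$, and the $*$-algebra
$\A=\bigcup_{g\in\E}g\M g$ is dense in $L^q(\M)$ for $1\leq q<\infty$.

A Jordan homomorphism $J\colon\M\to\N$ is a linear map which preserves adjoints
and the product $x\circ y=xy+yx$. Since $2xyx=x\circ(x\circ y)-x^2\circ y$, it
satisfies $J(xyx)=J(x)J(y)J(x)$. Hence $J$ preserves partial isometries,
projections and orthogonality of projections, and it maps $e\M e$ into
$J(e)\N J(e)$ for any projection $e$.

Let $\V$ be the set of partial isometries $v\in\M$ such that $v^2=0$ and
$v^*v\in\E$.

\begin{lemma}\label{mult}
Let $J\colon\M\to\N$ be a $w^*$-continuous Jordan homomorphism. If
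$J(v^*v)J(v)=0$ for all $v\in\V$, then $J$ is multiplicative.
\end{lemma}

\begin{proof}
Fix $e\in\E$ and let $y\in(1-e)\M e$, with polar decomposition $y=v\abs{y}$.
Since $v^*v\leq e$ and $vv^*\leq 1-e$, we have $v\in\V$ and $\abs{y}v=0$.
Moreover $J(\abs{y})J(v)=J(\abs{y})J(v^*v)J(v)=0$. Hence
$J(y)=J(v\circ\abs{y})=J(v)J(\abs{y})$. This gives the first of the relations
$$
J(y)J(e)=J(y),\qquad J(e)J(y)=0,
$$
and the second one follows because $y=e\circ y$.

Any $x\in\M$ can be written as $x=exe+y+z^*+(1-e)x(1-e)$, where $y=(1-e)xe$ and
$z=(1-e)x^*e$. Applying the above relations to $y$ and $z$, we get
$$
J(x)J(e)=J(exe)+J(y)=J(xe).
$$
By linearity and $w^*$-continuity, $e$ may now be replaced by any element of $\M$.
\end{proof}

\begin{definition}
A Yeadon type factorization of a bounded map $T\colon L^p(\M)\to L^p(\N)$ is a
representation (\ref{Yeadon}) in which $J\colon\M\to\N$ is a $w^*$-continuous
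Jordan homomorphism, $w\in\N$ is a partial isometry, $B$ is a positive operator
affiliated with $\N$ whose spectral projections commute with $J(\M)$, and
$w^*w=J(1)$ is the support of $B$. It is direct if $J$ is multiplicative.
\end{definition}

Two elements $x,y$ are disjoint if $x^*y=xy^*=0$, and a bounded map is separating
if it takes disjoint pairs to disjoint pairs. The following is the only structure
theorem that we use. Part (1) is \cite[Theorem 2]{Y}, and part (2) is
\cite[Proposition 3.11]{LMZ1}; see also \cite[Theorem 3.3 and Remark 3.4]{HRW}.

\begin{theorem}\label{known}
A bounded map $T\colon L^p(\M)\to L^p(\N)$ has a Yeadon type factorization in each
of the following cases.
\begin{itemize}
\item[(1)] $T$ is an isometry and $p\neq2$.
\item[(2)] $T$ is separating.
\end{itemize}
\end{theorem}

Given such a factorization and $g\in\E$, we set $h_g=BJ(g)=w^*T(g)$. This is a
positive element of $L^p(\N)$ with support $J(g)$. It commutes with $J(g\M g)$,
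and for $x\in g\M g$ we have
\begin{equation}\label{local}
T(x)=wh_gJ(x),\qquad w^*T(x)=h_gJ(x),\qquad \abs{T(x)}=h_g\abs{J(x)}.
\end{equation}

\section{$S^1$-contractivity}\label{sec3}

We recall the definitions from \cite[Section 3]{LMZ2}. A matrix
$X=[x_{ij}]_{i,j\geq1}$ with entries in $L^p(\M)$ belongs to $L^p(\M;S^1)$ if it
has a factorization
\begin{equation}\label{fact}
x_{ij}=\sum_{k\geq1}a_{ik}b_{kj},\qquad a_{ik},b_{kj}\in L^{2p}(\M),
\end{equation}
such that $\sum_{i,k}a_{ik}a_{ik}^*$ and $\sum_{k,j}b_{kj}^*b_{kj}$ converge in
$L^p(\M)$. The series in (\ref{fact}) then converge in $L^p(\M)$ as well. The
norm of $X$ is
$$
\norm{X}_{p,S^1}=\inf\ \Bignorm{\sum_{i,k}a_{ik}a_{ik}^*}_p^{\frac12}\,
\Bignorm{\sum_{k,j}b_{kj}^*b_{kj}}_p^{\frac12},
$$
the infimum being over all these factorizations. Finite matrices are completed by
zeros, and a tensor $x\otimes[c_{ij}]\in L^p(\M)\otimes S^1$ is identified with
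$[c_{ij}x]$.

A bounded map $T\colon L^p(\M)\to L^p(\N)$ is $S^1$-contractive if
$T\otimes I_{S^1}$ extends to a contraction from $L^p(\M;S^1)$ into $L^p(\N;S^1)$.
It is $S^1_2$-contractive if
$\norm{[T(x_{ij})]}_{p,S^1}\leq\norm{[x_{ij}]}_{p,S^1}$ for all $2\times2$
matrices. The first property clearly implies the second.

\begin{lemma}\label{holder}
For any $2\times2$ matrix $[y_{ij}]$ over $L^p(\N)$ and any $c,d\in L^{2p'}(\N)$,
$$
\bignorm{[c\,y_{ij}\,d]}_{L^1(M_2(\N))}\leq
\norm{c}_{2p'}\,\norm{d}_{2p'}\,\bignorm{[y_{ij}]}_{p,S^1}.
$$
\end{lemma}

\begin{proof}
Let $y_{ij}=\sum_k a_{ik}b_{kj}$ be a factorization as in (\ref{fact}). Then
$[cy_{ij}d]$ is the product of the matrices $\alpha=[ca_{ik}]_{i\leq2,\,k\geq1}$
and $\beta=[b_{kj}d]_{k\geq1,\,j\leq2}$. These belong to
$L^2(B(\ell^2)\overline{\otimes}\N)$, since H\"older's inequality gives
$$
\norm{\alpha}_2^2\leq\tau\Bigl(c^*c\sum_{i,k}a_{ik}a_{ik}^*\Bigr)
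\leq\norm{c}_{2p'}^2\Bignorm{\sum_{i,k}a_{ik}a_{ik}^*}_p,
\qquad
\norm{\beta}_2^2\leq\norm{d}_{2p'}^2\Bignorm{\sum_{k,j}b_{kj}^*b_{kj}}_p.
$$
It remains to use $\norm{\alpha\beta}_1\leq\norm{\alpha}_2\norm{\beta}_2$.
\end{proof}

The next lemma serves only to make Theorem \ref{known} available when $p=2$.

\begin{lemma}\label{sep}
Any $S^1_2$-contractive isometry $T\colon L^2(\M)\to L^2(\N)$ is separating.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be disjoint, with $\norm{x_1}_2^2+\norm{x_2}_2^2=1$. Their polar
decompositions give factorizations $x_i=(u_i\abs{x_i}^{1/2})\abs{x_i}^{1/2}$, so
$$
\norm{\operatorname{diag}(x_1,x_2)}_{2,S^1}^2\leq
\bignorm{\abs{x_1^*}+\abs{x_2^*}}_2\,\bignorm{\abs{x_1}+\abs{x_2}}_2=1.
$$
Hence $\norm{\operatorname{diag}(T(x_1),T(x_2))}_{2,S^1}\leq1$. Let
$\varepsilon>0$. After rescaling a nearly optimal factorization of this matrix, we
have $T(x_i)=a_ib_i$, where the rows $a_i=(a_{ik})_k$ and the columns
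$b_i=(b_{ki})_k$, regarded as elements of $L^4(B(\ell^2)\overline{\otimes}\N)$,
satisfy
\begin{align*}
\norm{a_1}_4^4+\norm{a_2}_4^4+2\norm{a_1^*a_2}_2^2
&=\norm{a_1a_1^*+a_2a_2^*}_2^2\leq1+\varepsilon,\\
\norm{b_1}_4^4+\norm{b_2}_4^4+2\norm{b_1b_2^*}_2^2
&=\norm{b_1^*b_1+b_2^*b_2}_2^2\leq1+\varepsilon.
\end{align*}
Since $2\norm{x_i}_2^2=2\norm{a_ib_i}_2^2\leq\norm{a_i}_4^4+\norm{b_i}_4^4$, adding
the two lines yields $\norm{a_1^*a_2}_2^2+\norm{b_1b_2^*}_2^2\leq\varepsilon$. Thus
$T(x_1)^*T(x_2)=b_1^*(a_1^*a_2)b_2$ and $T(x_1)T(x_2)^*=a_1(b_1b_2^*)a_2^*$ have
$L^1$-norm at most $\sqrt{\varepsilon(1+\varepsilon)}$. As $\varepsilon$ is
arbitrary, they vanish.
\end{proof}

\section{Maps with a direct Yeadon type factorization}\label{sec4}

\begin{proposition}\label{easy}
Let $T\colon L^p(\M)\to L^p(\N)$ be a contraction with a direct Yeadon type
factorization. Then $T$ is $S^1$-contractive and completely contractive.
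\end{proposition}

\begin{proof}
Let $S=w^*T(\,\cdot\,)$. This is a contraction and $T=wS(\,\cdot\,)$. For $g\in\E$
and $a\in g\M g$, set $U(a)=h_g^{1/2}J(a)$. This does not depend on $g$, because
$h_g^{1/2}=h_{g'}^{1/2}J(g)$ when $g\leq g'$. We obtain a linear map
$U\colon\A\to L^{2p}(\N)$ and, since $J$ is multiplicative,
\begin{equation}\label{root}
U(a)^*=U(a^*),\qquad U(a)U(b)=S(ab).
\end{equation}
In particular $\norm{U(a)}_{2p}^2=\norm{S(a^*a)}_p\leq\norm{a}_{2p}^2$. So $U$
extends to $L^{2p}(\M)$, and (\ref{root}) persists by continuity. A factorization
(\ref{fact}) of $[x_{ij}]$ now gives the factorization
$T(x_{ij})=\sum_k wU(a_{ik})\,U(b_{kj})$, for which
\begin{align*}
\sum_{i,k}wU(a_{ik})\bigl(wU(a_{ik})\bigr)^*
&=w\,S\Bigl(\sum_{i,k}a_{ik}a_{ik}^*\Bigr)w^*,\\
\sum_{k,j}U(b_{kj})^*U(b_{kj})&=S\Bigl(\sum_{k,j}b_{kj}^*b_{kj}\Bigr).
\end{align*}
Hence $\norm{[T(x_{ij})]}_{p,S^1}\leq\norm{[x_{ij}]}_{p,S^1}$, which proves that
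$T$ is $S^1$-contractive.

Next let $X=[x_{ij}]\in M_n(g\M g)$, with $g\in\E$, and let $z_1,\ldots,z_n$ be the
diagonal entries of $\abs{X}^p$. Since $I_{M_n}\otimes J$ is a $*$-homomorphism,
(\ref{local}) shows that
$\abs{[T(x_{ij})]}^p=(1\otimes h_g^p)(I_{M_n}\otimes J)(\abs{X}^p)$. Therefore
$$
\bignorm{[T(x_{ij})]}_p^p=\sum_i\tau\bigl(h_g^pJ(z_i)\bigr)
=\sum_i\bignorm{T(z_i^{1/p})}_p^p\leq\sum_i\tau(z_i)=\norm{X}_p^p.
$$
By density, $T$ is completely contractive.
\end{proof}

\section{Isometries}\label{sec5}

We begin with notation common to the two proofs. Suppose that $T$ is an isometry
with a Yeadon type factorization (\ref{Yeadon}), and let $v\in\V$. The projections
$e=v^*v$ and $f=vv^*$ are orthogonal and have the same finite trace $t$, and
$v\in(e+f)\M(e+f)$. We set
$$
E=J(e),\qquad F=J(f),\qquad V=J(v),\qquad h=h_{e+f}.
$$
Then $E$ and $F$ are orthogonal projections, and $h$ has support $E+F$ and commutes
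with $E$, $F$, $V$ and $V^*$. By (\ref{local}) we have $\abs{T(e)}=hE$ and
$\abs{T(f)}=hF$. Since $T$ is an isometry,
\begin{equation}\label{traces}
\tau(h^pE)=\tau(h^pF)=t,\qquad \tau(h^p)=2t.
\end{equation}
By Lemma \ref{mult}, the factorization is direct provided that $EV=0$ for every
choice of $v$.

\begin{theorem}\label{main}
Let $1\leq p<\infty$. For an isometry $T\colon L^p(\M)\to L^p(\N)$, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ has a direct Yeadon type factorization.
\item[(ii)] $T$ is $S^1$-contractive.
\item[(iii)] $T$ is $S^1_2$-contractive.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{easy} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii)
is obvious. Assume (iii). By Theorem \ref{known}, together with Lemma \ref{sep} if
$p=2$, the map $T$ has a Yeadon type factorization. With the above notation,
consider
$$
[x_{ij}]=\begin{pmatrix}e&v^*\\ v&f\end{pmatrix}
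=\begin{pmatrix}e\\ v\end{pmatrix}\begin{pmatrix}e&v^*\end{pmatrix}.
$$
This factorization shows that
$\norm{[x_{ij}]}_{p,S^1}\leq\norm{e+f}_p=(2t)^{1/p}$. Let $d=h^{(p-1)/2}$, with
$d=1$ if $p=1$, so that $\norm{d}_{2p'}^2=(2t)^{1/p'}$. By (\ref{local}),
$$
Z:=\bigl[dw^*\,T(x_{ij})\,d\bigr]
=\begin{pmatrix}h^pE&h^pV^*\\ h^pV&h^pF\end{pmatrix}.
$$
Lemma \ref{holder}, assumption (iii) and (\ref{traces}) give
$$
\norm{Z}_1\leq(2t)^{1/p'}(2t)^{1/p}=2t=\tau(Z).
$$
Thus the functional $\tau(Z\,\cdot\,)$ on $M_2(\N)$ takes the value of its norm at
the identity, and so $Z\geq0$.

Let $R=\operatorname{diag}(0,E)$. Since $EF=0$, we have $RZR=0$. By positivity,
$RZ=0$. The lower left entry of $RZ$ is $h^pEV$, and the support of $h$ dominates
$E$. Hence $EV=0$, and (i) follows from Lemma \ref{mult}.
\end{proof}

\begin{theorem}\label{cc}
Let $1\leq p<\infty$, with $p\neq2$. For an isometry $T\colon L^p(\M)\to L^p(\N)$,
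the following conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ has a direct Yeadon type factorization.
\item[(ii)] $T$ is completely contractive.
\item[(iii)] For all $x,y\in L^p(\M)$,
$$
\bignorm{(\abs{T(x)}^2+\abs{T(y)}^2)^{1/2}}_p
\leq\bignorm{(\abs{x}^2+\abs{y}^2)^{1/2}}_p.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{easy} gives (i) $\Rightarrow$ (ii), and (iii) is the contractivity
of $T$ on matrices
$\bigl(\begin{smallmatrix}x&0\\ y&0\end{smallmatrix}\bigr)$. Assume (iii). By
Theorem \ref{known}, $T$ has a Yeadon type factorization, and we use the same
notation as before.

Since $V$ is a partial isometry, $P=V^*V$ and $Q=VV^*$ are projections. Applying $J$
to $v^*\circ v=e+f$ and to $e\circ v=v$, we get $P+Q=E+F$ and $EV+VE=V$. Hence
$PE=P-V^*EV$ is self-adjoint, that is, $P$ commutes with $E$. It follows that
$E,F,P,Q$ all commute, and that $EP,EQ,FP,FQ$ are mutually orthogonal projections.

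Write $\varphi=\tau(h^p\,\cdot\,)$ and $s=\varphi(EQ)$. We have
$\varphi(E)=\varphi(F)=t$ by (\ref{traces}). Likewise $\varphi(P)=\varphi(Q)=t$,
because $\abs{T(v)}=hP$ and $\abs{T(v^*)}=hQ$. Consequently
$$
\varphi(EQ)=\varphi(FP)=s,\qquad \varphi(EP)=\varphi(FQ)=t-s.
$$
We apply (iii) to the pairs $(e,v)$ and $(e,v^*)$, for which $\abs{x}^2+\abs{y}^2$
is equal to $2e$ and $e+f$, respectively. Since $E+P=2EP+EQ+FP$ and
$E+Q=2EQ+EP+FQ$, we obtain
\begin{align*}
2^{p/2}(t-s)+2s&=\varphi\bigl((E+P)^{p/2}\bigr)\leq2^{p/2}t,\\
2^{p/2}s+2(t-s)&=\varphi\bigl((E+Q)^{p/2}\bigr)\leq2t.
\end{align*}
Together these say that $(2^{p/2}-2)s=0$. As $p\neq2$, we have $s=0$. The projection
$EQ$ lies under the support of $h$, so $EQ=0$. Hence $EV=EQV=0$, and (i) follows
from Lemma \ref{mult}.
\end{proof}

\begin{remark}
The equivalences (i) $\Leftrightarrow$ (ii) in Theorems \ref{main} and \ref{cc} are
\cite[Theorems 5.4 and 5.6]{LMZ2}. The conditions (iii) also recover
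\cite[Remark 5.8]{LMZ2}, according to which $2\times2$ matrices suffice in both
statements. In the second one, we see that columns of length $2$ are enough.
\end{remark}

\end{document}
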